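\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Ge{\operatorname{Ge}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm d}{=}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
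\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\fL{\mathfrak L}
\newcommand\fT{\mathfrak T}
\newcommand\bx{\mathbf x}
\newcommand\OO{\Upsilon}
\newcommand\step[1]{\smallskip\noindent\emph{Step #1.}}

\title{The tree limits of simply generated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all tree limits, in the sense of Elek and Tardos, of simply
generated trees and conditioned Galton--Watson trees, with no regularity
assumption on the weights. Along the full sequence of sizes, the only
non-trivial limits are the stable trees and two kinds of infinite stars. If
merely the distance between two random vertices has a non-trivial limit
distribution, then it is the distribution given by one of these, and
convergence of the distances between four random vertices implies
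convergence of the tree. We also find exactly which limits occur along
subsequences, and show that a generic weight sequence has all of them. This
solves two problems posed by Janson.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A sequence of rescaled finite trees converges in the sense of Elek and
Tardos \cite{ET} if the matrix of distances between $r$ random vertices
converges in distribution for every $r$. The limit is a \emph{long dendron},
which is roughly a real tree to which each sampled point is joined by a
private edge of random length. This extends Gromov--Prohorov convergence,
and it is able to describe trees with condensation.

Janson \cite{J} developed the theory for random trees and applied it to
simply generated trees $\cT_n$, which include all conditioned Galton--Watson
trees. Every weight sequence has an associated offspring distribution, with
mean $\kappa\in[0,1]$. If $\kappa=1$ and this distribution is attracted to a
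stable law of index $\alpha\in(1,2]$, then the limit is the stable tree
$\cS_\alpha$, by Aldous \cite{Aldous} and Duquesne \cite{Duquesne}. If
$\kappa<1$ and one vertex has outdegree about $(1-\kappa)n$, as happens for
power laws \cite{JS,Kor}, then the limit is an infinite star
$\OO_{\Ge(1-\kappa)}$ whose edges have geometric lengths \cite{J}. The
remaining cases with $\kappa<1$ were left as open problems in
\cite[Remarks 10.8 and 11.3]{J}. Kortchemski and Richier \cite{KR} also ask
for the global structure outside the stable domains, where they mention as
folklore that the contour function has no scaling limit. By contrast, the
local limit is known for every weight sequence \cite{Jsurvey}.

Our purpose is to find the tree limits in the same generality. The results,
stated in Section~\ref{Smain}, run parallel to the classical theory of sums
of independent random variables \cite[Chapter XVII]{Feller}.

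First, very few limits are possible along the full sequence. Up to a
constant factor, the non-trivial ones are
\begin{equation}\label{list}
 \cS_\alpha\quad(1<\alpha\le2),\qquad \OO_{\Exp},\qquad
 \OO_{\Ge(1-\kappa)}\quad(0\le\kappa<1),
\end{equation}
where $\OO_{\Exp}$ is the infinite star with exponential edge lengths. This
is forced by much less than convergence of the tree. Meir and Moon \cite{MM}
found the Rayleigh law for the depth of a random vertex in the standard
case, and the same law holds for the distance between two random vertices.
We show that if this one random variable has any non-trivial limit
distribution, under any scaling, then that distribution comes from the list
\eqref{list} (Theorem~\ref{T2}). Except possibly in the case $\OO_{\Exp}$,
the whole tree then converges, and four random vertices are enough in all
cases. Moreover, the stable domains are recognized by a single number, the
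probability that four random vertices span a star (Theorem~\ref{Tq}).

Secondly, very many limits are possible along subsequences. They form an
explicit class that depends only on $\kappa$, and a generic weight sequence,
in the sense of Baire, has every member of the class as a subsequence limit
(Theorem~\ref{Tsub}). This is an analogue of Doeblin's universal laws.
Together, these theorems answer the two problems in \cite{J}. A conjecture
made there about two large vertices needs a correction
(Example~\ref{E2}).

The closest earlier work is that of Blanc-Renaudie \cite{BR}. He used the
Foata--Fuchs coding \cite{FF,ADMM} to prove convergence of trees with given
degrees to the inhomogeneous continuum random trees and $p$-trees of
\cite{AP,CP}. Our limit objects (Section~\ref{Sfamily}) are these trees
regarded as long dendrons, and Lemma~\ref{Ldeg} is essentially contained in
\cite{BR}. The main difficulty is that for general weights the degree
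sequence is conditioned on an event for which there is no local limit
theorem. We get around this by showing that every weight sequence either has
a star as a subsequence limit, or is regular enough for a local limit
theorem (Sections~\ref{SII}--\ref{Sreg}). Universal offspring distributions
for the generation sizes of unconditioned critical Galton--Watson processes
were constructed by Iyer, Leger and Pego \cite{ILP}.

\section{Some notation}\label{Snot}

\subsection*{General}
We write $\dto$ and $\pto$ for convergence in distribution and in
probability, and use $\op$ and $\Op$ in the usual way. $\Ge(p)$ is the
geometric distribution on $\{1,2,\dots\}$ with mean $1/p$, and $\Exp$ is the
exponential distribution with mean $1$. The sum of two independent $\Exp$
variables is denoted by $\Gamma_2$. In estimates, $c$ and $C$ are positive
constants that may change from line to line.

We often use \emph{convergence of types}: if $X_n\dto X$ and
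$b_nX_n\dto X'$, where $b_n>0$ and neither limit is a.s.\ zero, then
$b_n\to b\in(0,\infty)$ and $X'\eqd bX$.

In a finite tree, $d$ is the graph distance and $\xi_1,\xi_2,\dots$ are
independent uniform vertices. In a rooted tree, $|v|$ is the depth of $v$
and $T^v$ is the subtree of $v$ and its descendants. We let $o^*$ be an
extra leaf joined to the root; it is never sampled or counted as a vertex.
Four points \emph{span a star} if their distances satisfy
$d_{12}+d_{34}=d_{13}+d_{24}=d_{14}+d_{23}$.

\subsection*{Tree limits}
A long dendron $D$ consists of a real tree $T$, the \emph{base}, and a
probability measure on $T\times[0,\infty)$ that charges every branch of $T$.
Two independently sampled points $(x,s)$ and $(y,t)$ are given the distance
$d(x,y)+s+t$. If the base is a point and the measure is $\nu$, we write
$D=\OO_\nu$. We let $cD$ be $D$ with all distances multiplied by $c\ge0$,
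and similarly for finite trees. The \emph{trivial} long dendron is
$\OO_0:=0D$.

Let $\rho_r(D)$ be the matrix of distances between $r$ independent samples,
with zero diagonal, and let $\rho:=\rho_\infty$. Then $D_n\to D$ means
$\rho(D_n)\dto\rho(D)$. With this convergence, the long dendrons form a
Polish space $\fT$ that contains all rescaled finite trees
\cite[Section 5]{J}. For a random $\cD$, the distribution of $\rho(\cD)$
refers to both sources of randomness. No information is lost by this; the
argument is the one used for metric measure spaces in \cite{GPW}.

\begin{lemma}\label{Lann}
The distribution of a random element $\cD$ of $\fT$ is determined by that of
$\rho(\cD)$. A sequence $\cD_n$ converges in distribution if and only if
$\rho(\cD_n)$ does, and then the limit $\cD$ satisfies
$\rho(\cD_n)\dto\rho(\cD)$.
\end{lemma}

\begin{proof}
The functions $D\mapsto\E f(\rho_r(D))$, with $r\ge1$ and $f$ bounded and
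continuous, are continuous, closed under products, and generate the Borel
$\sigma$-field of $\fT$. Hence their expectations determine a distribution.
If $\rho(\cD_n)$ converges, then $(\cD_n)$ is tight by
\cite[Theorem 8.3 and Remark 8.4]{J}, and all subsequence limits agree.
\end{proof}

\subsection*{Simply generated trees}
A \emph{weight sequence} is a sequence $(w_k)_{k\ge0}$ of non-negative
numbers with $w_0>0$ and $w_k>0$ for some $k\ge2$. The weight of an ordered
rooted tree is the product of the weights of its outdegrees. Let $Z_n$ be
the total weight of the trees with $n$ vertices, and let $\cT_n$ be one of
them, chosen with probability proportional to its weight. We consider
$\cT_n$ only when $Z_n>0$. For large $n$ this means $n\equiv1\pmod m$, where
$m:=\gcd\{k:w_k>0\}$ is the span. Unless subsequences are mentioned, limits
are along all these $n$.

Let $\phi(t):=\sum_kw_kt^k$. Let $\tau$ be the solution of
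$\tau\phi'(\tau)=\phi(\tau)<\infty$ if there is one, and otherwise the
radius of convergence of $\phi$. Let $\zeta$ have the distribution
$\pi_k:=w_k\tau^k/\phi(\tau)$, and put $\kappa:=\E\zeta\in[0,1]$. The cases
$\kappa=1$, $0<\kappa<1$ and $\kappa=0$ are called types I, II and III in
\cite{Jsurvey}. If $\kappa>0$, we may replace $w_k$ by $\pi_k$ without
changing $\cT_n$. Then $\phi$ has radius of convergence $1$ in type II, while
the radius is $0$ in type III. In all cases, the number $N_k$ of vertices of
outdegree $k$ in $\cT_n$ satisfies \cite[Theorem 7.11]{Jsurvey}
\begin{equation}\label{Nk}
 N_k/n\pto\pi_k,\qquad k\ge0.
\end{equation}
We put $u_n:=nZ_n$ and $F(z):=\sum_nZ_nz^n$, so that $F=z\phi(F)$.

Say that the weights are \emph{$\alpha$-stable}, for $\alpha\in(1,2]$, if
$\kappa=1$ and $\zeta$ is in the domain of attraction of a stable law of
index $\alpha$. In this case there are $c_n>0$ such that
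\begin{equation}\label{duq}
 c_n\cT_n\dto\cS_\alpha,
\end{equation}
see \cite{Duquesne} and \cite[Section 9]{J}. (The theorem is stated in
\cite{Duquesne} for $m=1$. The span enters only through the local limit
theorem, and the extension is standard.)

\section{A family of random long dendrons}\label{Sfamily}

Let $K$ be the set of pairs $\bx=(a,\theta)$, where $a\in[0,1]$ and
$\theta_1\ge\theta_2\ge\dots\ge0$, such that
\begin{equation}\label{K}
 \theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0,\qquad
 \sum_{i\ge1}a\theta_i\le1,\qquad a\theta_0=0.
\end{equation}
Give $K$ the topology of convergence of $a$ and of each $\theta_i$ with
$i\ge1$. Then $K$ is compact. (The last condition is preserved in limits
with $a>0$, because $\theta_i\le1/(ai)$.)

Given $\bx\in K$, we define a random set of labelled points in $(0,\infty)$.
\begin{itemize}
\item If $a>0$, the points are $a,2a,3a,\dots$. Independently, each gets
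label $i\ge1$ with probability $a\theta_i$, and with the remaining
probability a label used nowhere else.
\item If $a=0$, the points with label $i\ge1$ form a Poisson process of rate
$\theta_i$. In addition, each point $(z,y)$ of a Poisson process of
intensity $\theta_0^2$ on $\{0<z<y\}$ gives two points $z$ and $y$, with a
common label used nowhere else. All these processes are independent.
\end{itemize}
A point is a \emph{repeat} if an earlier point has the same label. There are
infinitely many repeats, but only finitely many in each interval $[0,t]$.
(When $a=0$, their expected number is at most $t^2/2$.) Denote them by
$Y_1<Y_2<\dots$, let $Y_0:=0$, and let $J_j$ be the first point with the
same label as $Y_j$. Build a tree by starting with the segment $[0,Y_1]$ and
attaching, for each $j\ge1$, the segment $(Y_j,Y_{j+1}]$ by its left end to
the point $J_j$. Let $M_\bx$ be the matrix of distances between the leaves
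$Y_0,Y_1,\dots$ of this tree. The first four leaves span a star with
probability
\begin{equation}
 q(\bx):=\P(J_1=J_2).
\end{equation}

\begin{theorem}\label{TD}
For each $\bx\in K$ there is a random long dendron $\cD_\bx$ with
$\rho(\cD_\bx)\eqd M_\bx$. Its distribution is unique and depends
continuously on $\bx$.
\end{theorem}

If $(H,\bx)$ is random, then $H\cD_\bx$ denotes the corresponding mixture.

Suppose that a rooted tree has outdegrees $d_1\ge\dots\ge d_n$ with
$d_1\ge2$. We define its \emph{parameter} $(a,\theta)\in K$ by
\begin{equation}\label{par}
 \sigma^2:=\sum_id_i(d_i-1),\qquad a:=\frac\sigma n,\qquad
 \theta_i:=\frac{\sqrt{d_i(d_i-1)}}{\sigma}.
\end{equation}
Call a random ordered tree \emph{degree-uniform} if it is uniformly
distributed given $(d_1,\dots,d_n)$. Simply generated trees have this
property.

\begin{theorem}\label{TC}
Let $T_n$ be degree-uniform random trees, of arbitrary and possibly random
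sizes, with $\sigma(T_n)\pto\infty$. Let $\bx_n=(a_n,\theta^{(n)})$ be their
parameters, let $c_n>0$, and put $H_n:=c_n/a_n$.
\begin{enumerate}
\item The sequence $c_nd(\xi_1,\xi_2)$ is tight if and only if $H_n$ is.
\item If $(H_n,\bx_n)\dto(H,\bx)$ in $[0,\infty)\times K$, then
$c_nT_n\dto H\cD_\bx$, and $aH$ equals the constant $\lim c_n$ a.s.
\item The sequence $c_nT_n$ converges in distribution to an a.s.\
non-trivial limit if and only if $(H_n,\bx_n)$ converges in distribution in
$(0,\infty)\times K$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{Sdeg}.

The points of $K$ with $a>0$ are $\bx(p):=(\|p\|_2,p/\|p\|_2)$, where $p$ is
a non-increasing non-negative sequence with $0<\sum_ip_i\le1$. We write
\begin{equation}
 \cD(p):=\|p\|_2^{-1}\cD_{\bx(p)}.
\end{equation}
By Theorem~\ref{TC}, this is the limit, without rescaling, when
$d_i/n\pto p_i$ for every $i$. If $a=0$, and $\theta_0>0$ or
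$\sum_i\theta_i=\infty$, then $\cD_\bx$ is the inhomogeneous continuum
random tree of \cite{AP,CP}.

\begin{example}[one large vertex]\label{E1}
Let $e:=(1,0,0,\dots)$ and $\bx=(a,e)$. All segments are attached at the
same point $J_1$, and the distances from it to the leaves are independent.
Thus $\cD_{(0,e)}=\OO_{\Exp}$, and $\cD(se)=\OO_{\Ge(s)}$ for $0<s\le1$.
\end{example}

\begin{example}[two large vertices]\label{E2}
Let $p=(p_1,p_2,0,\dots)$ with $p_2>0$, and let $s:=p_1+p_2$. With unit
spacing, the first points with labels $1$ and $2$ have distance
$L\sim\Ge(s)$ in the tree. Once both have appeared, each new segment is
attached to the $i$th of them with probability $p_i/s$, and has an
independent $\Ge(s)$ length. By exchangeability, we may discard any fixed
number of leaves. Hence the base of $\cD(p)$ is an interval of length $L$,
and the measure is $\sum_i(p_i/s)\delta_{v_i}\times\Ge(s)$, where $v_1$ and
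$v_2$ are the endpoints.

For $p_1=p_2=1/3$, it was conjectured in \cite[Remark 10.8]{J} that the base
is a unit interval. It is an interval, but its length is random with
distribution $\Ge(2/3)$.
\end{example}

\section{Limits of simply generated trees}\label{Smain}

In this section $\cT_n$ is given by an arbitrary weight sequence. We let
$\Delta_n$ be its largest outdegree, and $\sigma_n:=\sigma(\cT_n)$.

\begin{theorem}\label{T2}
Suppose that $c_nd(\xi_1,\xi_2)\dto X$ for some numbers $c_n>0$, where
$\P(X>0)>0$. Then one of the following holds, with a constant $b>0$.
\begin{enumerate}
\item The weights are $\alpha$-stable for some $\alpha\in(1,2]$, and
$c_n\cT_n\dto b\cS_\alpha$.
\item $\kappa=1$, the function $x\mapsto\E[\zeta;\zeta>x]$ is slowly
varying, and $X\eqd b\Gamma_2$.
\item $\kappa<1$, $\Delta_n/n\pto1-\kappa$, $c_n\to b$, and
$c_n\cT_n\pto b\OO_{\Ge(1-\kappa)}$.
\end{enumerate}
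In case \textup{(ii)}, if also $\rho_4(c_n\cT_n)$ converges in distribution,
then $c_n\cT_n\pto b\OO_{\Exp}$, and both $\Delta_n$ and $\sigma_n$ are
$(1+\op(1))nc_n/b$.
\end{theorem}

If $X=0$ a.s., then $c_n\cT_n\pto\OO_0$ by Lemma~\ref{Lann}. We thus obtain
the following.

\begin{corollary}\label{C4}
For any $c_n>0$, the sequence $c_n\cT_n$ converges in distribution if and
only if $\rho_4(c_n\cT_n)$ does. The limit is then $\OO_0$ or a constant
multiple of one of the long dendrons in \eqref{list}.
\end{corollary}

\begin{remark}
Every limit in \eqref{list} occurs. For $\cS_\alpha$ and
$\OO_{\Ge(1-\kappa)}$, see \eqref{duq} and \cite[Sections 10--11]{J}. For
$\OO_{\Exp}$, take $\kappa=1$ and $\pi_k\sim c(k\log k)^{-2}$. It is shown in
\cite{KR} that $\Delta_n=(c+\op(1))n/\log n$, and that the other outdegrees
are close in total variation to independent copies of $\zeta$. The sum of
their squares is then $\Op(n^2/\log^4n)$. Hence the parameter tends to
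$(0,e)$, and Theorem~\ref{TC} gives $(c/\log n)\cT_n\pto\OO_{\Exp}$.
\end{remark}

The next criterion involves no scaling.

\begin{theorem}\label{Tq}
Let $q_n$ be the probability that $\xi_1,\dots,\xi_4$ span a star in
$\cT_n$. Then $q_n$ converges to a limit $q<1$ if and only if the weights
are $\alpha$-stable for some $\alpha\in(1,2]$. In this case
$q=(2-\alpha)/(2\alpha-1)$.
\end{theorem}

We turn to subsequences. Let $\fL_\kappa$ be the set of distributions of the
following random long dendrons:
\begin{itemize}
\item[(a)] $c\cD(p)$, where $c>0$ is constant and $p$ is random with
$0<\sum_ip_i\le1-\kappa$;
\item[(b)] $H\cD_{(0,\theta)}$, where $H\ge0$ and $\theta$ have any joint
distribution.
\end{itemize}
For $0<\kappa\le1$, let $\cW_\kappa$ be the space of probability
distributions $(w_k)$ with mean $\kappa$, with the metric
$\sum_k(k+1)|w_k-w_k'|$. Let $\cW_0$ be the space of all non-negative
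sequences, with the product topology. These spaces are completely
metrizable.

\begin{theorem}\label{Tsub}
Let $0\le\kappa\le1$.
\begin{enumerate}
\item If $\E\zeta=\kappa$ and $c_n\cT_n\dto\cD$ along a subsequence, then
the distribution of $\cD$ belongs to $\fL_\kappa$.
\item There is a dense $G_\delta$ subset of $\cW_\kappa$ consisting of
strictly positive weight sequences with $\E\zeta=\kappa$ and the following
property. For every $\cD$ with distribution in $\fL_\kappa$, there are $c_n>0$
such that $c_n\cT_n\dto\cD$ along some subsequence.
\end{enumerate}
\end{theorem}

For example, one subcritical offspring distribution can have every stable
tree as a subsequence limit, as well as every random configuration of large
vertices with total outdegree at most $(1-\kappa)n$.

\begin{remark}
Two questions remain. We do not know whether the assumption on $\rho_4$ is
needed at the end of Theorem~\ref{T2}. Also, the domains of attraction of
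the two stars are characterized here by $\Delta_n$ and $\sigma_n$, and not
by an explicit condition on the weights.
\end{remark}

\section{Trees with given degrees}\label{Sdeg}

As said in the introduction, the first lemma is essentially in \cite{BR}. We
give a short proof that covers all of $K$.

\begin{lemma}\label{Ldeg}
Let $T_n$ be uniform random trees with given outdegrees, such that
$\sigma\to\infty$, and let $\bx_n=(a_n,\theta^{(n)})$ be their parameters.
\begin{enumerate}
\item For fixed $r$, the total variation distance between the distance
matrices of $(\xi_1,\dots,\xi_r)$ and $(o^*,\xi_1,\dots,\xi_{r-1})$ tends to
$0$. So does the probability that one of $\xi_1,\dots,\xi_r$ equals, or is
an ancestor of, another.
\item If $\bx_n\to\bx$, then $\rho(a_nT_n)\dto M_\bx$, and the probability
that $\xi_1,\dots,\xi_4$ span a star tends to $q(\bx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
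By compactness, we may assume $\bx_n\to\bx$ throughout. Write $n$ for the
size. We may regard $T_n$ as a uniform rooted tree on $\{1,\dots,n\}$ in
which $i$ has outdegree $d_i$, since each such tree has $\prod_id_i!$
orderings.

\step1
Order the vertices as $v_1,\dots,v_n$. For each $j$ in turn, write down the
path to $v_j$ from the subtree spanned by the root and $v_1,\dots,v_{j-1}$,
omitting the last vertex of the path. This gives a word in which $i$ occurs
$d_i$ times, and the map from trees to such words is a bijection; see
\cite{FF,ADMM} and, for an arbitrary order, \cite[Section 3.1]{BR}. The word
is thus uniformly distributed, whatever the order.

Regard the word as a labelling of the points $1,\dots,n-1$, and define
$Y_j^{(n)}$ and $J_j^{(n)}$ as in Section~\ref{Sfamily}. Suppose that none
of $v_1,\dots,v_r$ is among the first $Y_r^{(n)}$ letters. Then each of the
first $r$ paths ends just before the next repeat. Hence the tree spanned by
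$o^*,v_1,\dots,v_r$ is the tree built from the first $r$ segments, with
$o^*$ at $0$ and $v_j$ at $Y_j^{(n)}$.

\step2
We claim that $(a_nY_j^{(n)},a_nJ_j^{(n)})_{j\le r}$ converges in
distribution to $(Y_j,J_j)_{j\le r}$, jointly with the pattern of equalities
and inequalities between these numbers.

If $a>0$, then $d_i/n\to a\theta_i$ for each $i$. The probability that some
letter larger than $I$ occurs twice in the first $k$ places is at most
$k^2/I$. The claim follows.

If $a=0$, generate the word by giving the $n-1$ letters independent uniform
times in $[0,\sigma]$. Fix $t>0$. Let $I=I_n\to\infty$ so slowly that
$I/\sigma\to0$ and $\sum_{i\le I}|d_i/\sigma-\theta_i|\to0$. Then the times
in $[0,t]$ of the letters $i\le I$ are within total variation distance
$o(1)$ of independent Poisson processes with rates $\theta_i$. Furthermore,
\[
 \max_{i>I}\frac{d_i}{\sigma}\to0,\qquad
 \sum_{i>I}\frac{d_i(d_i-1)}{\sigma^2}\to\theta_0^2.
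\]
Hence the probability that some $i>I$ occurs three times in $[0,t]$ tends to
$0$. Each $i>I$ occurs exactly twice with probability
$(1+o(1))d_i(d_i-1)t^2/(2\sigma^2)$, independently, and the pair of times is
then uniform on $\{0<z<y<t\}$. These pairs thus converge in total variation
to a Poisson process of intensity $\theta_0^2$. In the limit model, some
label $i>I$ is repeated in $[0,t]$ with probability at most
$t^2\sum_{i>I}\theta_i^2\to0$. Finally, by the law of large numbers, a
letter with time $t'\le t$ has position $(t'+\op(1))/a_n$, uniformly. This
proves the claim.

\step3
In particular $Y_r^{(n)}=\Op(n/\sigma)=\op(n)$. Take a uniformly random
order of the vertices; it is independent of the word. With probability
$1-o(1)$, none of $v_1,\dots,v_r$ is then among the first $Y_r^{(n)}$
letters. We may also couple so that $v_j=\xi_j$ for $j\le r$ with
probability $1-o(1)$. This proves the statement on ancestors, and it proves
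(ii) with $o^*,\xi_1,\xi_2,\dots$ in place of $\xi_1,\xi_2,\dots$.

Next take $v_1,\dots,v_r$ to be leaves, which never occur in the word. (The
number of leaves tends to infinity with $\sigma$.) We see that the distance
matrix of $(o^*,\xi_1,\dots,\xi_r)$ is within total variation distance
$o(1)$ of that of $(o^*,v_1,\dots,v_r)$. The latter is exchangeable, because
$T_n\cup\{o^*\}$ is a uniform unrooted tree with given degrees, and these
$r+1$ vertices all have degree $1$. This gives (i), and (ii) follows.
\end{proof}

We note two simple approximations. In both, we truncate the sequence, add
many equal small entries, and reorder.
\begin{itemize}
\item[(A1)] If $\sum_ip_i\le s$, then $p$ is a limit in $\ell^2$ of finite
sequences with sum exactly $s$.
\item[(A2)] Every $\theta$ is a coordinatewise limit of finite sequences
$\theta'$ with $\|\theta'\|_2=1$. For these,
$\bx(\eps\theta')=(\eps,\theta')\to(0,\theta')$ as $\eps\to0$.
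\end{itemize}

\begin{proof}[Proof of Theorem~\ref{TD}]
If $p$ is finite with sum $1$, then $\bx(p)$ is a limit of parameters of
trees with $\sigma\to\infty$. By (A1) and (A2), so is every $\bx\in K$.
Lemmas~\ref{Ldeg} and~\ref{Lann} now give existence and uniqueness. Since
Lemma~\ref{Ldeg} holds for every approximating sequence, a diagonal argument
gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Suppose that $(H_n,\bx_n)\dto(H,\bx)$ in the compact space
$[0,\infty]\times K$. By the Skorohod representation theorem and
Lemma~\ref{Ldeg},
\[
 (H_n,\bx_n,\rho(a_nT_n))\dto(H,\bx,M_\bx).
\]
The off-diagonal entries of $M_\bx$ lie in $(0,\infty)$, so (i) follows by
considering subsequences. Part (ii) follows from Lemma~\ref{Lann} and
$a_nH_n=c_n$.

For (iii), it remains to show that if $H>0$ a.s., then the distribution of
$HM_\bx$ determines that of $(H,\bx)$. The matrix determines the tree
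spanned by the first $r+1$ leaves, which has total length $HY_r$. In this
tree, the first point with label $i$ has degree $\theta_iY_r+o(Y_r)$ a.s.\
as $r\to\infty$, and all other branch points have degree $3$. We thus
recover the numbers $\theta_i/H$ for $i\ge1$.

The expected number of repeats in $[0,t]$ with labels $i\ge1$ is at most
$\sum_i\min(\theta_it,\theta_i^2t^2)=o(t^2)$. Hence
\[
 2t^{-2}\#\{r:HY_r\le t\}\pto(\theta_0/H)^2,\qquad t\to\infty.
\]
We then recover $H$ from $H^{-2}=\sum_{i\ge0}(\theta_i/H)^2$. Finally, $a=0$
if $\theta_1=0$. If $\theta_1>0$, then the infimum of the off-diagonal
entries is $2aH$, as is seen by considering short segments between
consecutive points with label $1$.
\end{proof}

\begin{lemma}\label{Lstar}
In the setting of Theorem~\ref{TC}, if
$\rho_4(c_nT_n)\dto\rho_4(\OO_{\Exp})$, then $H_n\pto1$ and
$\bx_n\pto(0,e)$.
\end{lemma}

\begin{proof}
The sequence $(H_n,\bx_n)$ is tight; let $(H,\bx)$ be a subsequence limit.
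The limiting distance $\Gamma_2$ has no atoms. Hence $H>0$, and the constant
$aH$ vanishes, since otherwise all distances would be multiples of it. Thus
$a=0$.

Four points in $\OO_{\Exp}$ span a star, so $q(\bx)=1$ a.s. If $\theta_0>0$
or $\theta_2>0$, then the first two repeats have different labels with
positive probability. Hence $\theta=e$ a.s. Now $H\Gamma_2\eqd\Gamma_2$ with
independent factors. Since $\E\Gamma_2^{\ii v}=\Gamma(2+\ii v)\ne0$ for real
$v$, we get $\E H^{\ii v}=1$, and thus $H=1$.
\end{proof}

\section{Subsequence limits}\label{Ssub}

\begin{proof}[Proof of Theorem~\ref{Tsub}\textup{(i)}]
We have $\sigma_n^2\ge\sum_i(d_i-1)_+=N_0-1\pto\infty$ by \eqref{Nk}, so
Theorem~\ref{TC} applies to $\cT_n$. For any $I$ and $L$,
\[
 d_1+\dots+d_I\le IL+n-\sum_{k\le L}kN_k.
\]
Since $L$ is arbitrary, \eqref{Nk} yields, for each fixed $I$,
\begin{equation}\label{upper}
 d_1+\dots+d_I\le(1-\kappa)n+\op(n).
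\end{equation}
Pass to a further subsequence along which $(H_n,\bx_n)\dto(H,\bx)$. Then
$\cD\eqd H\cD_\bx$, the product $c:=aH$ is constant, and
$\sum_ia\theta_i\le1-\kappa$ by \eqref{upper}. If $c>0$, then $\cD$ has the
form (a). If $c=0$, then $a=0$ whenever $H>0$, and $\cD$ has the form (b).
\end{proof}

For the converse, we choose the permitted large degrees so that only the
desired combinations of them have the right sum. Say that a random sequence
$p$ is \emph{$s$-rigid} if it takes finitely many values
$p^j=(p^j_1,\dots,p^j_{r_j})$, each with sum $s$, the numbers $p_i^j$ are
positive and distinct, and the only solutions of
\begin{equation}\label{rigid}
 \sum_{j,i}b_i^jp_i^j=s
\end{equation}
in non-negative integers are the obvious ones: $b_i^j=1$ for one $j$ and all
$i$, and $b_i^j=0$ for the other $j$.

\begin{lemma}\label{Ldense}
Let $0\le\mu<1$. The distributions of $c\cD(p)$, with $c>0$ and with $p$
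$(1-\mu)$-rigid, are dense in $\fL_\mu$.
\end{lemma}

\begin{proof}
By the continuity in Theorem~\ref{TD}, it suffices to approximate finite
mixtures. By (A2), a finite mixture of the form (b) can be approximated by
one where $H>0$ and $\theta$ is a finite unit vector. This in turn is the
limit of $c\cD(c\theta/H)$ as $c\to0$. By (A1), we may thus assume that we
have the form (a), with finitely many finite values $p^j$, each with sum
$1-\mu$ and at least two entries.

If $b_i^j$ depends on $i$ for some $j$, then \eqref{rigid} fails for almost
all choices of the $p^j$ with the given sums. If $b_i^j=b^j$ for all $i$ and
$j$, then \eqref{rigid} says $\sum_jb^j=1$. Hence almost every small
perturbation is $(1-\mu)$-rigid.
\end{proof}

\begin{lemma}\label{Lforce}
Let $\hat w$ be a finitely supported probability distribution with
$\hat w_0,\hat w_1>0$ and mean $\mu<1$, and let $p$ be $(1-\mu)$-rigid.
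There are weight sequences $w^{(n)}\ge\hat w$ with
$\sum_k(k+1)(w_k^{(n)}-\hat w_k)\to0$, such that the simply generated tree
of size $n$ with weights $w^{(n)}$ converges in distribution to $\cD(p)$.
\end{lemma}

\begin{proof}
Let $\lambda_j:=\P(p=p^j)$ and $k_i^j:=\lfloor np_i^j\rfloor$. For large
$n$, we obtain $w^{(n)}$ from $\hat w$ by giving each $k_i^j$ the weight
\[
 y_j:=n^{-1}(\lambda_j/n)^{1/r_j}.
\]
The first assertion holds because $ny_j\to0$.

By the cycle lemma \cite[Section 15]{Jsurvey}, the multiset of outdegrees is
that of a sequence of $n$ non-negative integers with sum $n-1$, chosen with
probability proportional to the product of their weights. Let $S_l$ be a sum
of $l$ independent variables with distribution $\hat w$. The total weight of
the sequences in which each $k_i^j$ occurs $b_i^j$ times is, with
$|b|:=\sum b_i^j$,
\begin{equation}\label{weight}
 \frac{n!}{(n-|b|)!}\prod_{j,i}\frac{y_j^{b_i^j}}{b_i^j!}\;
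 \P\Bigl(S_{n-|b|}=n-1-\sum_{j,i}b_i^jk_i^j\Bigr).
\end{equation}
Only a bounded set of arrays $(b_i^j)$ can contribute. If \eqref{rigid}
fails, with $s=1-\mu$, then the probability in \eqref{weight} is
exponentially small by Hoeffding's inequality, and the other factors have
product at most $1$. For the $j$th obvious solution, the probability is
$\P(S_{n-r_j}=\mu n+O(1))\sim Cn^{-1/2}$ by the local central limit theorem,
with $C$ independent of $j$. Then \eqref{weight} is asymptotic to
$C\lambda_jn^{-3/2}$. Hence the parameter of the tree converges in
distribution to $\bx(p)$, and Theorem~\ref{TC} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsub}\textup{(ii)}]
Let $O$ be an open set of distributions on $\fT$ that meets $\fL_\kappa$,
and let $N\ge1$. Let $\cW(O,N)$ be the set of $w\in\cW_\kappa$ such that,
for some $n\ge N$ and $c>0$, we have $Z_n>0$ and the distribution of
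$c\cT_n$ lies in $O$. This set is open, since the distribution of $\cT_n$ is
continuous in $w_0,\dots,w_{n-1}$. We show that it is dense.

Suppose that $\kappa>0$. Any $w\in\cW_\kappa$ can be approximated by a
distribution $\hat w$ as in Lemma~\ref{Lforce}, with mean $\mu<\kappa$ and
$\kappa-\mu$ small. Since $\fL_\kappa\subseteq\fL_\mu$, Lemma~\ref{Ldense}
shows that $O$ contains the distribution of some $c\cD(p)$ with $p$
$(1-\mu)$-rigid. Take $w^{(n)}$ from Lemma~\ref{Lforce}, add
\[
 \eps_n:=\frac1{n-\kappa}\sum_k(\kappa-k)w_k^{(n)}\sim\frac{\kappa-\mu}{n}
\]
to the weight of $k=n$, and normalize to total mass $1$. This does not
affect $\cT_n$, and the mean becomes $\kappa$. For large $n$, the result
lies in $\cW(O,N)$, at distance $\kappa-\mu+o(1)$ from $\hat w$.

Suppose that $\kappa=0$. Any $w\in\cW_0$ can be approximated by a finitely
supported $w'$ with $w'_0,w'_1>0$. Let $\hat w_k$ be proportional to
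$w'_kt^k$; its mean $\mu$ tends to $0$ with $t$. If $p$ is $1$-rigid, then
$(1-\mu)p$ is $(1-\mu)$-rigid. Hence, for small $t$, the set $O$ contains
the distribution of some $c\cD(p)$ with $p$ $(1-\mu)$-rigid. Apply
Lemma~\ref{Lforce} and undo the tilting. This does not affect $\cT_n$, and
the resulting weights converge coordinatewise to $w'$.

The sets $\{w_k>0\}$ are also open and dense. If $0<\kappa<1$, so are the
sets $\{\phi(1+1/N)>N\}$, because of the weight $\eps_n$ above. If
$\kappa=0$, so are the sets $\{\phi(1/N)>N\}$. Take the intersection of all
these sets, with $O$ running through a countable base. It is a dense
$G_\delta$ by Baire's theorem. Its elements have $\E\zeta=\kappa$, since the
radius of convergence is $1$ if $0<\kappa<1$ and $0$ if $\kappa=0$, and they
have every element of $\fL_\kappa$ as a subsequence limit.
\end{proof}

\section{Simply generated trees, types II and III}\label{SII}

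When $\kappa<1$, complete condensation can fail badly, but it cannot fail
for all $n$. The proof of this is in the spirit of the theorems on lower
limits of convolution ratios by Rudin \cite{Rudin} and by Foss and Korshunov
\cite{FK}.

\begin{theorem}\label{Tcond}
If $\kappa<1$, then there is a subsequence along which
$\Delta_n/n\pto1-\kappa$, and thus $\bx_n\pto(1-\kappa,e)$ and
$\cT_n\pto\OO_{\Ge(1-\kappa)}$.
\end{theorem}

\begin{proof}
Take $w_k=\pi_k$ if $\kappa>0$. Fix $L\ge1$ and let $n\ge2L$. Call a vertex
$v$ \emph{small} if $|\cT_n^v|\le L$, \emph{large} if $|\cT_n^v|>n-L$, and
\emph{medium} otherwise. Let $B_n$ be the number of vertices that belong to
$\cT_n^v$ for some medium $v$.

\step1
The large vertices form a path from the root. Let $v^\dagger$ be the last
one; fewer than $L$ vertices lie outside its subtree. All leaves are small,
and a small vertex has fewer than $L$ children, all of them small. If $d_v$
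is the outdegree of $v$, the number of small vertices whose parent is not
small is therefore
\[
 \sum_{v\text{ small}}(1-d_v)\ge\sum_{k\le L}(1-k)N_k
 \ge(1-\kappa)n+\op(n),
\]
by \eqref{Nk}. All but at most $B_n+L$ of them are children of $v^\dagger$.
Hence
\begin{equation}\label{lower}
 \E\Delta_n\ge(1-\kappa)n-\E B_n+o(n).
\end{equation}

\step2
Cut the tree at a vertex $v$ with $|\cT_n^v|=k$. This gives a tree of size
$k$ and a tree of size $n-k+1$ with a marked leaf, so the expected number of
such $v$ is at most $Z_ku_{n-k+1}/(w_0Z_n)$. Consequently, with $j:=n-1$,
\begin{equation}\label{B}
 \frac{\E B_n}{n}\le\frac1{w_0u_{j+1}}\sum_{i=L}^{j-L}u_{i+1}u_{j-i+1}.
\end{equation}

Let $\eps>0$ and $C_0:=1/(\eps w_0)$. If $\kappa=0$, take $L=1$. If
$\kappa>0$, then $\sum_nu_n=1/(1-\kappa)$, the expected size of the
Galton--Watson tree, and we take $L$ so that
$\sum_{j\ge L}u_{j+1}<1/(4C_0)$. We claim that $\liminf\E B_n/n\le\eps$.

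Otherwise, \eqref{B} shows that for some $M\ge L$ and all $j>M$,
\[
 u_{j+1}\le C_0\sum_{i=L}^{j-L}u_{i+1}u_{j-i+1}.
\]
(This is trivial when $u_{j+1}=0$.) The polynomials
$P_N(z):=\sum_{j=L}^Nu_{j+1}z^j$ then satisfy
\[
 P_{N+1}(z)\le P_M(z)+C_0P_N(z)^2,\qquad N\ge M,\ z>0.
\]
We can choose $z$ with $P_M(z)\le1/(4C_0)$, where $z>0$ if $\kappa=0$ and
$z>1$ if $\kappa>0$. By induction, $P_N(z)\le1/(2C_0)$ for all $N\ge M$, and
thus $F(z)<\infty$. Then $\phi(F(z))=F(z)/z<\infty$. This is a
contradiction, because $F(z)$ exceeds the radius of convergence of $\phi$ in
both cases.

\step3
The claim and \eqref{lower} give $\limsup\E\Delta_n/n\ge1-\kappa$. By
\eqref{upper}, there is thus a subsequence along which
$\Delta_n/n\pto1-\kappa$ and $d_2/n\pto0$. The remaining assertions follow
from \eqref{par}, Theorem~\ref{TC} and Example~\ref{E1}.
\end{proof}

\section{Simply generated trees, type I}\label{SI}

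In this section and the next, $\kappa=1$ and $w_k=\pi_k$. For $0<s<1$,
define
\begin{equation}\label{g}
 \psi(s):=\phi(1-s)-(1-s),\qquad g(s):=\psi'(s)=1-\phi'(1-s),
\end{equation}
and
\begin{equation}
 R(s):=-\frac{g(s)g''(s)}{g'(s)^2}\ge0.
\end{equation}
The function $g$ is increasing and concave, with $g(0+)=0$. Hence
$g(s)/g'(s)\to0$ as $s\to0$, and
\begin{equation}\label{gR}
 \frac{g(s)}{g'(s)}=\int_0^s\bigl(1+R(t)\bigr)\dd t.
\end{equation}
By the Tauberian theorems in \cite[Sections 8.1 and 8.3]{BGT}, the weights
are $\alpha$-stable if and only if $g$ is regularly varying at $0$ with
index $\alpha-1$. Similarly, $\E[\zeta;\zeta>x]$ is slowly varying if and
only if $g$ is.

Let $A(z):=z\phi'(F(z))$ and $U(z):=1/(1-A(z))$. The generating function for
trees with a marked vertex at depth $k$ is $A^kF$, and thus
$\sum_nu_nz^n=zF'=FU$. If $F(z)=1-s$, then $z=(1-s)/\phi(1-s)$ and
$1-A(z)=(\psi(s)+(1-s)g(s))/\phi(1-s)$. Since $\psi(s)\le sg(s)$, it follows
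that
\begin{equation}\label{zs}
 -\log z\sim\psi(s),\qquad 1-A(z)\sim g(s),\qquad\text{as }z\uparrow1.
\end{equation}

The function $R$ measures how often random vertices span a star.

\begin{lemma}\label{LR}
\begin{enumerate}
\item If $\limsup_{s\to0}R(s)=\infty$, then $c_n\cT_n\pto\OO_{\Exp}$ along a
subsequence, for some $c_n>0$.
\item If $q_n\to q\in[0,1]$, then $g$ is regularly varying with index
$(1-q)/(1+2q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider trees with three distinct marked vertices $v_1,v_2,v_3$, none an
ancestor of another. Decompose along the subtree spanned by
$o^*,v_1,v_2,v_3$. The generating function for the cases where these four
points span a star, and for the other cases, are respectively
\[
 Q_*=U\,z\phi'''(F)\,(FU)^3,\qquad
 Q_\circ=3\bigl(U\,z\phi''(F)\bigr)^2(FU)^3.
\]
By \eqref{zs}, as $z\uparrow1$, with $F(z)=1-s$,
\begin{equation}\label{ratio}
 Q_*/Q_\circ=(1+o(1))R(s)/3,\qquad Q_\circ\to\infty.
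\end{equation}

Choose such a marked tree with probability proportional to its weight times
$z^N$, where $N$ is its size. Then $N\pto\infty$ as $z\uparrow1$. Given
$N=n$, we get $(\cT_n,\xi_1,\xi_2,\xi_3)$ conditioned on an event whose
probability tends to $1$, by Lemma~\ref{Ldeg}(i). By the same lemma, the
distance matrix of $(o^*,v_1,v_2,v_3)$ is within total variation distance
$o(1)$ of $\rho_4(\cT_N)$. Here $\cT_N$ denotes the mixture of the trees
$\cT_n$ given by $N$, which is degree-uniform.

(i): Let $s\to0$ with $R(s)\to\infty$. By \eqref{ratio}, the four points
span a star with probability tending to $1$. Given that they do, the
factorization of $Q_*$ shows that the four legs are independent and
$\Ge(1-A(z))$. Hence $\rho_4((1-A(z))\cT_N)\dto\rho_4(\OO_{\Exp})$. By
Lemma~\ref{Lstar}, the corresponding pair $(H,\bx)$ converges in probability
to $(1,(0,e))$. Since this limit is deterministic, we may choose values
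$n(z)\to\infty$ such that the same holds conditionally on $N=n(z)$. Now
apply Theorem~\ref{TC}.

(ii): We have $Q_*/(Q_*+Q_\circ)=\E q_N+o(1)\to q$. Thus
$R(s)\to3q/(1-q)\le\infty$ by \eqref{ratio}, and \eqref{gR} gives
$sg'(s)/g(s)\to(1-q)/(1+2q)$.
\end{proof}

\begin{lemma}\label{Lslow}
If $c_nd(\xi_1,\xi_2)\dto\Gamma_2$, then $g$ is slowly varying.
\end{lemma}

\begin{proof}
Let $\P_z$ choose a tree with one marked vertex $v$, with probability
proportional to its weight times $z^N$. As $z\uparrow1$, we have
$N\pto\infty$ and $(|v|+1)/U(z)\dto\Exp$. By Lemma~\ref{Ldeg}(i),
$c_N(|v|+1)$ converges in distribution to $\Gamma_2$, also conditionally on
$N$. Hence every subsequence limit $W\in[0,\infty]$ of
$W_z:=1/(c_NU(z))$ satisfies $W\Gamma_2\sim\Exp$, with independent factors.
Thus $0<W<\infty$ and $\E W^{\ii t}=1/(1+\ii t)$. So $W_z$ converges in
distribution to the uniform law on $(0,1)$.

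By convexity of $A$, we have $U(\sqrt z)\le2U(z)$, and thus
$\E_zz^{-N/2}\le C$ for $z$ near $1$. Moreover,
$\P_z(N=n)\le z^{-n}\P_{z^2}(N=n)$. It follows that events for $N$ whose
$\P_{z^2}$-probability tends to $0$ have $\P_z$-probability tending to $0$.
Apply this to the event $\{1/c_N>(1+\eps)U(z^2)\}$. We get
\[
 \P_z\bigl(W_z>(1+\eps)U(z^2)/U(z)\bigr)\to0
\]
for each $\eps>0$, and hence $U(z^2)/U(z)\to1$. Since
$\psi(s)\le\psi(2s)\le4\psi(s)$, \eqref{zs} now gives $g(2s)/g(s)\to1$.
\end{proof}

\section{Regular variation}\label{Sreg}

It remains to treat the case where $R$ is bounded near $0$, which we assume
in this section. By \eqref{gR}, there are $\delta,s_0>0$ such that
\begin{equation}\label{index}
 \delta\le sg'(s)/g(s)\le1,\qquad 0<s\le s_0.
\end{equation}
This gives a local limit theorem along subsequences; compare \cite{GJP} for
sums of independent variables. Let
\[
 u_{n,k}:=u_n\P(|\xi_1|\ge k\text{ in }\cT_n)=[z^n]A^kFU.
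\]

\begin{lemma}\label{Lllt}
Every sequence $s\to0$ has a subsequence along which
$G(\lambda):=\lim g(s\lambda)/g(s)$ exists for all $\lambda>0$, and for
which there is a continuous function $f\ge0$ on
$(0,\infty)\times[0,\infty)$ with the following properties. Put
$\Psi(\lambda):=\int_0^\lambda G$ and $V(\eta):=1/G(\Psi^{-1}(\eta))$.
\begin{enumerate}
\item If $nsg(s)\to t>0$ with $n\equiv1\pmod m$, and $kg(s)\to x\ge0$, then
$u_{n,k}/(ms)\to f(t,x)$.
\item $\int_0^\infty e^{-\eta t}f(t,x)\dd t=V(\eta)e^{-x/V(\eta)}$ for all
$\eta>0$ and $x\ge0$.
\item For every $t>0$, we have $f(t,0)>0$, and $f(t,x)\to0$ as $x\to\infty$.
\end{enumerate}
Furthermore,
\begin{equation}\label{V}
 V(0+)=\infty,\qquad V(\eta)\ge\frac1{1+\eta},\qquad
 V(4\eta)\le2^{-\delta}V(\eta).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.}
We have $g(s)=\sum_kk\pi_k(1-(1-s)^{k-1})$. If $|1-s\lambda|\le1$, then
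\[
 |1-(1-s\lambda)^j|\le(2+|\lambda|)\min(1,js)
 \le2(2+|\lambda|)\bigl(1-(1-s)^j\bigr).
\]
Hence $|g(s\lambda)/g(s)|\le2(2+|\lambda|)$. By Montel's theorem, we may
choose a subsequence such that, locally uniformly in
$\operatorname{Re}\lambda>0$,
\begin{equation}\label{montel}
 \frac{g(s\lambda)}{g(s)}\to G(\lambda),\qquad
 \frac{\psi(s\lambda)}{sg(s)}\to\Psi(\lambda)=\int_0^\lambda G.
\end{equation}
Here $G(1)=1$, and \eqref{index} gives
$r^\delta\le G(r\lambda)/G(\lambda)\le r$ for $r\ge1$ and $\lambda>0$. In
particular $\Psi(2\lambda)\le4\Psi(\lambda)$ and
$\Psi(\lambda)\ge\lambda-1$, and \eqref{V} follows.

\step2
Let $\chi_s(\omega):=\phi((1-s)e^{\ii\omega})/\phi(1-s)$, which is a
characteristic function. We claim that, for small $s$,
\begin{equation}\label{chi}
 |\chi_s(sv)|\le\exp\bigl(-csg(s)|v|\bigr),\qquad 1\le|v|\le\pi/(ms).
\end{equation}
Let $L\ge1$ and let $\omega>0$ be small. We have
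$\sum_{k>1/\omega}k\pi_k\le Cg(\omega)$, and
$ke^{-L\omega k}\le e^{-L}/\omega$ for $k>1/\omega$. Thus, by \eqref{index},
\[
 \frac{\delta g(\omega)}{L\omega}\le g'(L\omega)
 \le4\sum_kk^2\pi_ke^{-L\omega k}
 \le4\sum_{k\le1/\omega}k^2\pi_k+Ce^{-L}\frac{g(\omega)}{\omega}.
\]
Fixing $L$ large, we get $\sum_{k\le1/\omega}k^2\pi_k\ge cg(\omega)/\omega$
for all $\omega\le\omega_0$, say. Hence, for $s\le\omega\le\omega_0$,
\[
 1-|\chi_s(\omega)|^2\ge\pi_0\sum_k\pi_k(1-s)^k(1-\cos k\omega)
 \ge c\omega^2\sum_{k\le1/\omega}k^2\pi_k\ge c\omega g(s).
\]
For $\omega_0\le\omega\le\pi/m$, the left-hand side is bounded below,
uniformly for small $s$, since $m$ is the span. This proves \eqref{chi}.

\step3
Since $FU=zF'$, the substitution $y=F(z)$ in Cauchy's formula gives, for
$k\le n$,
\[
 u_{n,k}=[y^{n-1}]\bigl(y\phi'(y)\bigr)^k\phi(y)^{n-k}.
\]
Integrating over the circle $y=(1-s)e^{\ii sv}$ and using periodicity, we
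obtain
\[
 \frac{u_{n,k}}{ms}=\frac1{2\pi}\int_{|v|\le\pi/(ms)}
 \bigl(1-g(1-y)\bigr)^k\Bigl(1+\frac{\psi(1-y)}{y}\Bigr)^{n-k}y\dd v.
\]
Here $(1-y)/s\to1-\ii v$ and $k/n\to0$. The first factor has modulus at most
$(1-g(s))^k$. The second has modulus at most $C|\chi_s(sv)|^{n-k}$, because
$n\psi(s)$ is bounded. By \eqref{montel}, \eqref{chi} and dominated
convergence, (i) holds with
\begin{equation}\label{f}
 f(t,x):=\frac1{2\pi}\int_{-\infty}^\infty
 e^{t\Psi(1-\ii v)-xG(1-\ii v)}\dd v.
\end{equation}
The integrand has modulus at most $e^{Ct-x-ct|v|}$. Hence $f$ is continuous,
and $f(t,x)\to0$ as $x\to\infty$.

\step4
Fix $x$, let $k:=\lfloor x/g(s)\rfloor$, and consider the measure
$g(s)\sum_nu_{n,k}\delta_{nsg(s)}$. By (i), it converges vaguely on
$(0,\infty)$ to $f(t,x)\dd t$. Its Laplace transform at $\eta$ is
$g(s)A^kFU$, evaluated at $z=e^{-\eta sg(s)}$. By \eqref{zs} and
\eqref{montel}, we have $(1-F(z))/s\to\Psi^{-1}(\eta)$ and
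$(1-A(z))/g(s)\to1/V(\eta)$. The transform thus converges to
$V(\eta)e^{-x/V(\eta)}$. This tends to $0$ as $\eta\to\infty$, so the limit
measure has no atom at $0$, and (ii) follows.

Finally, $e^{t(\Psi(1-\ii v)-\Psi(1))}$ is the limit of
$(\chi_s(sv)e^{-\ii sv})^n$. These are therefore the characteristic
functions of a convolution semigroup, and they are integrable. The
corresponding densities are continuous, and their value at $0$ is
$e^{-t\Psi(1)}f(t,0)$. Hence the open set $\{t:f(t,0)>0\}$ is closed under
addition. It contains arbitrarily small numbers, since otherwise $V$ would
decay exponentially by (ii), contrary to \eqref{V}. An open additive
semigroup with this property is all of $(0,\infty)$, which completes the
proof of (iii).
\end{proof}

The depth of a marked vertex is the number of renewals in a renewal process
that is conditioned to hit $n$. The next lemma may thus be compared with the
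converse part of the Darling--Kac theorem \cite{DK}. Because of the
conditioning, the scaling $c_n$ is not known in advance, and we determine it
from the high moments of the limit.

\begin{lemma}\label{Lreg}
If $c_nd(\xi_1,\xi_2)\dto X$ with $\P(X>0)>0$, then $g$ is regularly varying
with an index in $(0,1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldeg}(i), $c_n(|\xi_1|+1)\dto X$. Consider any subsequence
$s\to0$ as in Lemma~\ref{Lllt}. It suffices to show that $G$ is a power with
an exponent that depends only on the distribution of $X$, since the exponent
then lies in $[\delta,1]$ by \eqref{index}.

\step1
If $nsg(s)\to t>0$, then Lemma~\ref{Lllt} shows that $g(s)(|\xi_1|+1)$
converges in distribution to a positive random variable with tail function
$f(t,\cdot)/f(t,0)$. By convergence of types, $g(s)/c_n\to h(t)\in(0,\infty)$,
where
\begin{equation}\label{fh}
 f(t,x)=f(t,0)\P\bigl(h(t)X>x\bigr).
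\end{equation}
Since $f$ is continuous and $f(t,0)>0$, the function $h$ is continuous.

Define $s_n$ by $ns_ng(s_n)=1$. Applying the argument just given to
subsequences of $(s_n)$, with $t=1$, we see that $g(s_n)/c_n$ is bounded.
Moreover, $g(s)/g(s_n)\le\max(1,nsg(s))$, as is seen by considering
$s\le s_n$ and $s>s_n$ separately. Hence
\begin{equation}\label{hbound}
 h(t)\le C\max(1,t).
\end{equation}

Multiply the identity in Lemma~\ref{Lllt}(ii) by $jx^{j-1}$ and integrate
over $x$. By \eqref{fh}, all moments of $X$ are finite, and
\begin{equation}\label{mom}
 \int_0^\infty e^{-\eta t}h(t)^jf(t,0)\dd t=\gamma_jV(\eta)^{j+1},
 \qquad\gamma_j:=\frac{j!}{\E X^j},\quad j\ge1.
\end{equation}

\step2
For $\lambda>0$, let $h^*(\lambda):=\sup_te^{-\lambda t}h(t)$. This is
finite by \eqref{hbound}. Put $\eta=j\lambda$ in \eqref{mom} and take $j$th
roots. The left-hand side becomes the norm of $e^{-\lambda t}h(t)$ in
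$L^j(f(t,0)\dd t)$. It tends to $h^*(\lambda)$ as $j\to\infty$, because $h$
is continuous and $f(t,0)>0$. Also, $V(j\lambda)^{1/j}\to1$ by \eqref{V}.
Thus
\begin{equation}\label{hstar}
 \gamma_j^{1/j}V(j\lambda)\to h^*(\lambda),\qquad j\to\infty.
\end{equation}
It follows that for each integer $k\ge1$,
\[
 \frac{h^*(k\lambda)}{h^*(\lambda)}
 =\lim_{j\to\infty}\frac{\gamma_j^{1/j}}{\gamma_{jk}^{1/(jk)}},
\]
which does not depend on $\lambda$. Since $h^*$ is monotone, this forces
$h^*(\lambda)=h^*(1)\lambda^{-\beta}$, where $\beta$ depends only on the
distribution of $X$. By \eqref{hstar} and \eqref{V},
$h^*(4)\le2^{-\delta}h^*(1)$, so $\beta>0$.

For every $t>0$, we now have
\[
 h(t)\le e^\beta h^*(\beta/t)=Bt^\beta,\qquad B:=h^*(1)(e/\beta)^\beta.
\]
The function $Bt^\beta e^{-\lambda t}$ has maximum $h^*(\lambda)$, attained
only at $t=\beta/\lambda$, and it tends to $0$ at $0$ and $\infty$. The
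smaller continuous function $h(t)e^{-\lambda t}$ has the same supremum, so
the two agree at $t=\beta/\lambda$. As $\lambda$ is arbitrary,
\begin{equation}\label{hpower}
 h(t)=Bt^\beta,\qquad t>0.
\end{equation}

\step3
Give $t$ the distribution $e^{-\eta t}f(t,0)\dd t/V(\eta)$. By \eqref{mom}
and \eqref{hpower}, the random variable $Bt^\beta/V(\eta)$ has moments
$\gamma_j\le j!/(\E X)^j$. These determine its distribution, which therefore
does not depend on $\eta$. Computing the mean of $t$, we get
\[
 -V'(\eta)/V(\eta)=C\,V(\eta)^{1/\beta}.
\]
Thus $V^{-1/\beta}$ is affine, and $V(0+)=\infty$ gives
$V(\eta)=C\eta^{-\beta}$. By the definition of $V$, this says that
$\Psi'=G=c\Psi^\beta$. Since $\Psi$ is positive and $\Psi(0+)=0$, we must
have $\beta<1$. Solving the equation and using $G(1)=1$, we find
$G(\lambda)=\lambda^{\beta/(1-\beta)}$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{Tq}}\label{Spf}

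\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose first that $\kappa<1$. By Theorem~\ref{Tcond} and convergence of
types, $X/b$ is distributed as the sum of two independent $\Ge(1-\kappa)$
variables, for some $b>0$. In particular, the smallest value of $X$ is $2b$,
and it has probability $(1-\kappa)^2$.

By Theorem~\ref{TC}, $(H_n,\bx_n)$ is tight. Let $(H,\bx)$ be any
subsequence limit. Then $X\eqd HY_1$, so $H>0$ a.s. Let $c:=aH$, which is
constant. If $c=0$, then $a=0$ and $X$ has no atoms, which is false. Hence
$c>0$. Put $p_i:=a\theta_i$. The smallest value of $HY_1$ is $2c$, and it
has probability $\E\sum_ip_i^2$. Therefore
\[
 c=b,\qquad \E\sum_ip_i^2=(1-\kappa)^2.
\]
Since $\sum_ip_i\le1-\kappa$ by \eqref{upper}, this forces
$p=(1-\kappa)e$ a.s. All subsequence limits thus agree, and (iii) follows.

Suppose next that $\kappa=1$ and $R$ is bounded near $0$. By
Lemma~\ref{Lreg}, the weights are $\alpha$-stable for some
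$\alpha\in(1,2]$. Then (i) follows from \eqref{duq} and convergence of
types.

Suppose finally that $\kappa=1$ and $R$ is unbounded near $0$. By
Lemma~\ref{LR}(i) and convergence of types, $c_n\cT_n\pto b\OO_{\Exp}$ along
a subsequence, for some $b>0$. Hence $X\eqd b\Gamma_2$, and
Lemma~\ref{Lslow} completes (ii). If $\rho_4(c_n\cT_n)$ converges, then its
limit is $\rho_4(b\OO_{\Exp})$, as the same subsequence shows. By
Lemma~\ref{Lstar}, $H_n\pto b$ and $\bx_n\pto(0,e)$ along the full sequence.
The last assertions now follow from Theorem~\ref{TC} and \eqref{par}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tq}]
By Lemma~\ref{Ldeg}(ii), $q_n\to\E q(\bx)$ along any subsequence on which
$\bx_n\dto\bx$.

Suppose that $q_n\to q<1$. Then $\kappa=1$, since otherwise
Theorem~\ref{Tcond} would give a subsequence with $q_n\to1$. By
Lemma~\ref{LR}(ii), the weights are $\alpha$-stable with
$\alpha-1=(1-q)/(1+2q)$, that is, $q=(2-\alpha)/(2\alpha-1)$.

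Conversely, suppose that the weights are $\alpha$-stable. By \eqref{duq} and
Theorem~\ref{TC}(iii), $\bx_n$ converges in distribution, so $q_n$ has a
limit $q$. Since $g$ has index $\alpha-1>0$, Lemma~\ref{LR}(ii) shows that
$q<1$.
\end{proof}

\begin{remark}
For $\kappa=1$, the possible limits of the distance between two random
vertices, or of the depth of one, form a single family up to scale. Put
$\beta=1-1/\alpha$ in case (i) of Theorem~\ref{T2}, and $\beta=0$ in case
(ii). Then, for some $b>0$,
\[
 \E X^j=b^j\,\frac{(j+1)!\,\Gamma(1+\beta)}{\Gamma(1+(j+1)\beta)},
 \qquad j\ge1.
\]
For $\beta>0$, this follows from \eqref{mom} and \eqref{hpower}, since
$f(t,0)$ is a multiple of $t^{\beta-1}$. The family runs from the
distribution of $\Gamma_2$ at $\beta=0$ to the Rayleigh distribution of
\cite{MM} at $\beta=1/2$.
\end{remark}

\end{document}
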